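\documentclass{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathcal L}

\DeclareMathOperator{\ho}{H}
\DeclareMathOperator{\abssep}{abs\,sep}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{{\Large{\bf Absolute root separation with exponent $2d-O(1)$}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $d\ge9$ we construct integer polynomials of degree~$d$ and
arbitrarily large height~$H$ with two roots whose absolute values differ
by a nonzero amount $\ll H^{-2d+14}$. With $30$ in place of $14$ and
$d\ge17$, they can be taken monic. Thus the exponent $d+1$ suggested by
Bugeaud, Dujella, Fang, Pejkovi\'c and Salvy is too small by a factor of
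at least $2-o(1)$. The construction also shows that the Liouville
exponent $2n-2$ for the distance from an algebraic number of degree~$n$
to the circle $|z|=2^{1/4}$ is attained exactly when $n=5,9,13,\dots$
Finally, we give a family of quintics with exponent~$7$.
\end{abstract}

\section{Absolute separation and its exponent}
Let $P\in\Z[X]$ have degree~$d$ and height $\ho(P)$, the largest
absolute value of a coefficient. Its \emph{absolute separation} is
\[
\abssep(P):=\min\bigl\{\,\bigl||\alpha|-|\beta|\bigr| \;:\;
P(\alpha)=P(\beta)=0,\ |\alpha|\ne|\beta|\,\bigr\}.
\]
This quantity governs the precision needed to sort the roots by modulus,
as one does when studying the growth of a linear recurrence. We write
$e(d)$ for the upper limit of $-\log\abssep(P)/\log\ho(P)$ as
$\ho(P)\to\infty$, the degree being~$d$.

Upper bounds on $e(d)$ of order $d^3$ were given by Gourdon and
Salvy~\cite{GS} and refined in~\cite{DS,Sha}. Bugeaud, Dujella, Fang,
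Pejkovi\'c and Salvy~\cite[Thm.~1]{BDFPS} proved that a nonzero
difference $\bigl||\alpha|-|\beta|\bigr|$ is $\gg\ho(P)^{-E}$, with
\[
E=d-1,\qquad E=2(d-1)(d-2),\qquad E=\tfrac12(d-1)(d-2)(d-3),
\]
according as two, one or none of the roots $\alpha,\beta$ are real. The
first exponent is optimal~\cite{BDPS}, so that $e(d)\ge d-1$. About the
other two, they proved that $e(3)=4$ and that $e(d)\ge d+1$ for
$d=4,5,6$ \cite[Thm.~2]{BDFPS}. On this evidence they suggested that
$e(d)$ might always equal $d+1$.

For comparison, the exponent of the ordinary separation
$\min|\alpha-\beta|$ is at most $d-1$ by Mahler's
inequality~\cite{Mahler}, and Bugeaud and Dujella~\cite{BD} showed that
it is at least $(2d-1)/3$.

Our main result extends Theorem~2 of~\cite{BDFPS} to all large degrees
and asymptotically doubles its exponent. Put
\[
\kappa(d)=\begin{cases}
10&\text{if $d\equiv1\pmod 4$,}\\
12&\text{if $d$ is even,}\\
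14&\text{if $d\equiv3\pmod 4$.}
\end{cases}
\]
\begin{theorem}\label{thm:main}
For each $d\ge9$ there is a sequence of polynomials $P\in\Z[X]$ of
degree~$d$, with heights tending to infinity, each having a nonreal root
$\alpha$ and another root $\beta$ such that
\[
\bigl||\alpha|-|\beta|\bigr|\asymp\ho(P)^{-(2d-\kappa(d))}.
\]
The root $\beta$ can be chosen real, and it can be chosen nonreal. For
$d\ge17$ the same holds for monic polynomials, with $\kappa(d)+16$ in
place of $\kappa(d)$.
\end{theorem}
Here and below, the constants implied by $\ll$ and $\asymp$ may depend on
the degree and on the fixed parameters of a construction, but not on the
height. In particular $e(d)\ge2d-14$, and $e(d)>d+1$ for $d=13$, $d=14$
and all $d\ge16$. The theorem also limits how far the second and third
exponents of \cite[Thm.~1]{BDFPS} can be lowered. We do not lower them
here; see Section~\ref{sec:concl}.

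In our polynomials $\beta$ is a root of a fixed factor $X^4-D$. For roots
of that modulus we obtain the exact exponent.
\begin{theorem}\label{thm:circle}
Let $D$ be a positive integer that is not a square, let $\rho=D^{1/4}$
and let $n\ge3$.
\begin{enumerate}
\item If $\alpha$ is a root of a nonzero $Q\in\Z[X]$ of degree at
most~$n$ and $|\alpha|\ne\rho$, then
$\bigl||\alpha|-\rho\bigr|\gg\ho(Q)^{-(2n-2)}$.
\item If $n\equiv1\pmod4$, there are polynomials $Q\in\Z[X]$ of
degree~$n$, irreducible over~$\Q$ and of arbitrarily large height, with a
root $\alpha$ such that
$\bigl||\alpha|-\rho\bigr|\asymp\ho(Q)^{-(2n-2)}$.
\end{enumerate}
\end{theorem}
Part~1 is a routine Liouville inequality, and the point of the theorem is
part~2. The optimality of Liouville's inequality for the distance between
two algebraic numbers has recently been studied by
Bugeaud~\cite{Bugeaud}.

Both theorems are proved in Section~\ref{sec:pencil}. We build a pencil
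of rational polynomials in which a pair of roots touches the circle
$|z|=\rho$ to very high order, at a quadratic irrational value of the
parameter. We then replace this value by its convergents, which doubles
the exponent. This last step is taken from the cubic example
of~\cite[Prop.~3]{BDFPS}. The pencil itself comes from two consecutive
orthogonal polynomials.

Section~\ref{sec:low} shows that the exponent $d+1$ is already exceeded
within the range of \cite[Thm.~2]{BDFPS}.
\begin{theorem}\label{thm:five}
Let
\begin{align*}
A(X)&=567X^5-27X^4-50X^3+50X^2+27X-567,\\
B(X)&=2835X^5-81X^4-50X^3-50X^2-81X+2835.
\end{align*}
For every large integer $N$, the polynomial $P=NA-B$ has two nonreal
roots $\alpha,\beta$ with
$0<\bigl||\alpha|-|\beta|\bigr|\ll\ho(P)^{-7}$. Hence $e(5)\ge7$.
\end{theorem}

\section{Pencils from orthogonal polynomials}\label{sec:pencil}
Throughout this section $D$ is a positive integer that is not a square,
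and
\[
c=\sqrt D,\qquad\rho=\sqrt c .
\]
We need two classical facts. The first is the basis of the lower bounds
in~\cite{BDFPS}.

\begin{proposition}[{\cite[Props.~1 and~2]{BDFPS}}]\label{prop:sym}
Let $Q\in\Z[X]$ have degree $n$ and roots $\alpha_1,\dots,\alpha_n$. Let
$S\in\Z[X,X_1,\dots,X_n]$ be monic in $X$, symmetric in the $X_i$, and of
degree at most $k$ in each $X_i$. Then every nonzero root of
$S(X,\alpha_1,\dots,\alpha_n)$ has modulus $\gg\ho(Q)^{-k}$.
\end{proposition}
\begin{proof}
Multiplying by the $k$th power of the leading coefficient of $Q$ gives a
nonzero integer polynomial of height $\ll\ho(Q)^k$. Cauchy's bound
applies to it.
\end{proof}

\begin{proposition}[{\cite[Ch.~I]{Chihara}}]\label{prop:op}
Let $k\ge1$ and let $\LL$ be a linear form on $\R[w]$ such that
$\LL(g^2)>0$ for all nonzero $g$ of degree less than~$k$. There are
unique monic polynomials $q_0,\dots,q_k$ with $\deg q_j=j$ and
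$\LL(q_jg)=0$ whenever $\deg g<j$. Their coefficients are rational
functions over $\Q$ of the moments $\LL(w^i)$. With $h_j=\LL(q_j^2)$,
which is positive for $j<k$, we have
\begin{equation}\label{eq:CD}
q_k(s)q_{k-1}(t)-q_k(t)q_{k-1}(s)
=(s-t)\,h_{k-1}\sum_{j<k}\frac{q_j(s)q_j(t)}{h_j}.
\end{equation}
In particular $q_k'q_{k-1}-q_kq_{k-1}'>0$ on $\R$.
\end{proposition}
\begin{proof}
The Hankel matrices of moments of size at most $k$ are positive definite,
so Cramer's rule gives the $q_j$. Expanding $wq_j$ in this basis gives,
for $j<k$, a recurrence $q_{j+1}=(w-b_j)q_j-(h_j/h_{j-1})q_{j-1}$, the
last term being absent for $j=0$. The Christoffel--Darboux
formula~\eqref{eq:CD} follows by telescoping. Letting $s\to t$ gives the
last assertion.
\end{proof}

\subsection{A first example}
Take $D=2$ and
\[
F(x)=2x^3-8x^2+10x+4-\frac{12}{x},\qquad G(x)=x^2-2x+1+\frac2{x^2}.
\]
These Laurent polynomials satisfy
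\[
F(x)G(c/x)-G(x)F(c/x)=2\Bigl(x-\frac cx\Bigr)\Bigl(1-x-\frac cx\Bigr)^4 .
\]
So $R=F/G$ is invariant under $x\mapsto c/x$ up to an error of order~$4$
at a root $x_0$ of $x^2-x+c$. Moreover $R(x_0)=-2-2\sqrt2$. For real $t$
near this value, let $\alpha$ be the solution of $R(\alpha)=t$
near~$x_0$. Then $R(\bar\alpha)=t$, and $R(c/\alpha)$ is very close
to~$t$. This forces $\bar\alpha$ to be very close to $c/\alpha$, that is,
$|\alpha|^2$ to be very close to~$c$. Taking for $t$ a convergent of
$-2-2\sqrt2$ gives quintics of height $H$ with a root at distance
$\asymp H^{-8}$ from the circle $|z|=2^{1/4}$.

In general, the difficulty is that $F$ and $G$ must be rational, so that
the conjugate identity, with $-c$ in place of $c$, has to hold as well.
What makes this possible is that the involutions $x\mapsto c/x$ and
$x\mapsto-c/x$ commute. They have the common invariant
\[
w=x^2+\frac D{x^2},
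\]
and we shall work with polynomials in~$w$. The example is the case $m=2$,
$a=1$ of what follows.

\subsection{A positive linear form}\label{sec:form}
Fix an integer $m\ge2$ and put
\[
k=\lfloor m/2\rfloor,\qquad l=\lceil m/2\rceil .
\]
For a real parameter $a>0$, let $w_\pm=a^2\mp2c$ and
\[
\varphi_\pm(w)=\frac{\sqrt{w\pm2c}}{(w_\pm-w)^m},
\qquad w\in\C\setminus(-\infty,\mp2c],
\]
with the principal branch of the square root. That square root takes the
value $a$ at~$w_\pm$. Define a linear form on $\R[w]$ by
\[
\LL(g)=\Res_{w_+}(g\varphi_+)+\Res_{w_-}(g\varphi_-).
\]
By the binomial series, the Laurent coefficients of $w^i\varphi_\pm$ at
$w_\pm$ are polynomials over $\Q$ in $a$, $a^{-1}$ and $c$, and the
change $c\mapsto-c$ exchanges the two signs. Hence the moments $\LL(w^i)$
lie in $\Q[a,a^{-1}]$.

If $\deg g\le m-2$, then $g\varphi_\pm=O(|w|^{-3/2})$ at infinity. The
residue theorem in the two slit planes then gives
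\begin{equation}\label{eq:int}
\LL(g)=\sum_{\pm}\frac1\pi\int_{-\infty}^{\mp2c}
g(w)\,\frac{\sqrt{|w\pm2c|}}{(w_\pm-w)^m}\,dw .
\end{equation}
Both weights are positive, because $w_\pm>\mp2c$. Since $2k-2\le m-2$,
Proposition~\ref{prop:op} applies to $\LL$. Let $q_0,\dots,q_k$ be the
resulting polynomials.

\begin{proposition}\label{prop:a}
For all but finitely many rational $a>0$, we have $q_{k-1}(w_+)\ne0$, and
\[
t_0=\frac{q_k(w_+)}{q_{k-1}(w_+)}
\]
is an irrational element of $\Q(c)$.
\end{proposition}
\begin{proof}
Consider the two rational functions of $a$
\[
q_{k-1}(w_+)\qquad\text{and}\qquad
\Delta=q_k(w_+)q_{k-1}(w_-)-q_k(w_-)q_{k-1}(w_+).
\]
We show that neither vanishes identically.

For $j<k$, the polynomial $q_j$ has no zero $s\ge2c$. Indeed, if
$q_j=(w-s)g$, then $0=\LL(q_jg)=\LL((w-s)g^2)$, whereas the last number
is negative by~\eqref{eq:int}. Being monic, $q_j$ is therefore positive
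on $[2c,\infty)$. If $a^2\ge4c$, then $w_+$ and $w_-$ are distinct points
of this interval. So $q_{k-1}(w_+)\ne0$, and $\Delta\ne0$
by~\eqref{eq:CD}.

Now let $a$ be rational and not a zero of either function. The $q_j$ have
rational coefficients, so the conjugate of $t_0$ is
$q_k(w_-)/q_{k-1}(w_-)$. It differs from $t_0$ because $\Delta\ne0$.
\end{proof}

From now on we fix a rational number $a$ as in Proposition~\ref{prop:a},
with $0<a<2\rho$. The roots $x_0$ and $\bar x_0=c/x_0$ of $x^2-ax+c$ are
then nonreal.

\subsection{The pencil}
\begin{proposition}\label{prop:pencil}
There are $F,G\in\Q[x,x^{-1}]$ with the following properties.
\begin{enumerate}
\item All exponents of $x$ in $F$ and $G$ lie in $[-2l,\,m+1]$.
\item With $h=h_{k-1}>0$,
\begin{equation}\label{eq:key}
F(x)G(c/x)-G(x)F(c/x)
=2h\Bigl(x-\frac cx\Bigr)\Bigl(a-x-\frac cx\Bigr)^{2m}.
\end{equation}
\item $G(x_0)\ne0$, and $R=F/G$ satisfies $R(x_0)=t_0$ and
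$R'(x_0)\ne0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $y_\pm=x\pm c/x$. Regarding $w$ as the function $x^2+D/x^2$ of~$x$,
we have
\[
y_\pm^2=w\pm2c,\qquad a^2-y_\pm^2=w_\pm-w .
\]
The functions
\[
W=(a-y_+)^m(a-y_-)^m,\qquad
f=\frac{y_+}{(a^2-y_+^2)^m}+\frac{y_-}{(a^2-y_-^2)^m}
\]
are invariant under $c\mapsto-c$, so they belong to $\Q(x)$.

For $q\in\Q[w]$, let $r_q(w)$ be the sum of the principal part of
$q\varphi_+$ at $w_+$ and the principal part of $q\varphi_-$ at~$w_-$.
These two parts are conjugate over~$\Q$, so $r_q\in\Q(w)$. The sum of the
finite residues of $w^ir_q$ is $\LL(w^iq)$. Therefore, at infinity,
\begin{equation}\label{eq:inf}
r_q(w)=\sum_{i\ge0}\LL(w^iq)\,w^{-i-1}.
\end{equation}
We define
\[
p_q=W\cdot\bigl(q(w)f+r_q(w)\bigr)\in\Q(x),\qquad
F=p_{q_k},\qquad G=p_{q_{k-1}} .
\]

\emph{The $p_q$ are Laurent polynomials.} A pole in $\C^*$ can only occur
where $w=w_+$ or $w=w_-$, that is, where $y_+=\pm a$ or $y_-=\pm a$. By
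symmetry it is enough to consider a point where $y_+=\varepsilon a$, with
$\varepsilon=\pm1$. Near such a point $y_+=\varepsilon\sqrt{w+2c}$, and
$w\ne w_-$. Hence
\[
q(w)f+r_q(w)=(\varepsilon+1)\,q(w)\varphi_+(w)+\text{a holomorphic
function of $x$}.
\]
If $\varepsilon=-1$, there is no pole. If $\varepsilon=1$, multiplication
by $W$ gives
\begin{equation}\label{eq:local}
p_q=q(w)\,\frac{2y_+(a-y_-)^m}{(a+y_+)^m}+O\bigl((a-y_+)^m\bigr),
\end{equation}
which has no pole either.

\emph{Proof of 1.} Let $q$ be $q_k$ or $q_{k-1}$. By~\eqref{eq:inf} and
orthogonality, $r_q=O(w^{-k})$ as $w\to\infty$.

As $x\to\infty$ we have $W=O(x^{2m})$, $f=O(x^{1-2m})$ and
$q(w)=O(x^{2k})$. Thus
\[
p_q=O(x^{2k+1})+O(x^{2m-2k})=O(x^{m+1}).
\]
As $x\to0$ we have $W=O(x^{-2m})$ and $q(w)=O(x^{-2k})$. The two terms of
$f$ are $(-1)^m(\pm x/c)^{2m-1}(1+O(x^2))$. Their leading parts cancel,
so $f=O(x^{2m+1})$. Thus
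\[
p_q=O(x^{1-2k})+O(x^{2k-2m})=O(x^{-2l}).
\]

\emph{Proof of 2.} The substitution $x\mapsto c/x$ fixes $w$ and $y_+$,
and changes the sign of $y_-$. The left-hand side of~\eqref{eq:key} is
therefore
\[
W(x)W(c/x)\,\bigl(f(x)-f(c/x)\bigr)\,\Theta(w),\qquad
\Theta=q_k\,r_{q_{k-1}}-q_{k-1}\,r_{q_k},
\]
where
\[
W(x)W(c/x)=(a-y_+)^{2m}(a^2-y_-^2)^m,\qquad
f(x)-f(c/x)=\frac{2y_-}{(a^2-y_-^2)^m}.
\]
It remains to see that $\Theta=h$. Near $w_\pm$ the function
$r_q-q\varphi_\pm$ is holomorphic for every~$q$, so the poles cancel in
$\Theta$, and $\Theta$ is a polynomial. By~\eqref{eq:inf},
$r_{q_{k-1}}=h\,w^{-k}+O(w^{-k-1})$ and $r_{q_k}=O(w^{-k-1})$. So
$\Theta$ tends to $h$ at infinity and is constant.

\emph{Proof of 3.} At $x_0$ we have $y_+=a$ and $w=w_+$, while
$y_-=x_0-\bar x_0$ is purely imaginary. The fraction in~\eqref{eq:local}
thus does not vanish at $x_0$. Since $q_{k-1}(w_+)\ne0$, we get
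$G(x_0)\ne0$ and
\[
R(x)=\frac{q_k(w)}{q_{k-1}(w)}+O\bigl((x-x_0)^m\bigr).
\]
In particular $R(x_0)=t_0$. The derivative of $q_k/q_{k-1}$ at $w_+$ is
positive by Proposition~\ref{prop:op}, and $dw/dx=2a(1-c/x_0^2)\ne0$ at
$x_0$. As $m\ge2$, it follows that $R'(x_0)\ne0$.
\end{proof}

By~\eqref{eq:key}, $F$ and $G$ are linearly independent. By part~1,
$x^{2l}F$ and $x^{2l}G$ are polynomials of degree at most
\begin{equation}\label{eq:nm}
n_m=2l+m+1=\begin{cases}2m+1&\text{if $m$ is even,}\\
2m+2&\text{if $m$ is odd.}\end{cases}
\end{equation}

\subsection{Roots close to the circle}
The polynomials $s_1$ and $s_2$ in the next statement are needed only for
the monic case.
\begin{proposition}\label{prop:root}
Fix $s_1,s_2\in\Q[w]$, possibly zero, that vanish at~$w_+$. Let $u/v$ be
a convergent of the continued fraction of $t_0$, with $v$ large. Then
\[
Q_v=\bigl(v+s_1(w)\bigr)F-\bigl(u+s_2(w)\bigr)G
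\]
has a nonreal zero $\alpha$ with
$\bigl||\alpha|-\rho\bigr|\asymp v^{-4m}$.
\end{proposition}
\begin{proof}
Choose a small closed disc $U$ centred at $x_0$ and disjoint from~$\R$,
on which $G\ne0$ and $|R'(x)-R'(x_0)|\le|R'(x_0)|/3$. Put
\[
\Phi(x)=R(x)-\frac{u+s_2(w)}{v+s_1(w)} .
\]
As $v\to\infty$, $\Phi$ tends to $R-t_0$ uniformly on a neighbourhood
of~$U$. So for large $v$ we have
$|\Phi'(x)-R'(x_0)|\le|R'(x_0)|/2$ on $U$, whence
\begin{equation}\label{eq:lip}
|\Phi(x)-\Phi(x')|\asymp|x-x'|\qquad(x,x'\in U).
\end{equation}
Since $\Phi$ has real coefficients, the same holds on the mirror image
$U^*$ of $U$ in the real axis.

By Rouch\'e's theorem, $\Phi$ has a zero $\alpha\in U$, and it is a zero
of~$Q_v$. Since $t_0$ is a quadratic irrational,
$|\Phi(x_0)|=|t_0-u/v|\asymp v^{-2}$. By~\eqref{eq:lip},
$|\alpha-x_0|\asymp v^{-2}$. In particular $c/\alpha$ tends to
$\bar x_0$, and so lies in $U^*$ for large~$v$.

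Now $\Phi(\bar\alpha)=\Phi(\alpha)=0$, and $w$ takes the same value at
$\alpha$ and $c/\alpha$. Using~\eqref{eq:key}, we obtain
\[
\Phi(\bar\alpha)-\Phi(c/\alpha)=R(\alpha)-R(c/\alpha)
=\frac{2h\,(\alpha-c/\alpha)\,(a-\alpha-c/\alpha)^{2m}}
{G(\alpha)\,G(c/\alpha)} .
\]
The function $a-x-c/x$ has a simple zero at~$x_0$, and the other factors
tend to nonzero limits. The right-hand side therefore has modulus
$\asymp v^{-4m}$. Applying~\eqref{eq:lip} on $U^*$ gives
$|\bar\alpha-c/\alpha|\asymp v^{-4m}$. Multiplying by $|\alpha|$, we get
$\bigl||\alpha|^2-\rho^2\bigr|\asymp v^{-4m}$, and the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Given $d\ge9$, take the largest $m\ge2$ with $n_m\le d-4$.
By~\eqref{eq:nm},
\[
m=\frac{d-5}2,\qquad\frac{d-6}2,\qquad\frac{d-7}2
\]
for $d\equiv1\pmod4$, $d$ even, and $d\equiv3\pmod4$ respectively. In
each case $4m=2d-\kappa(d)$.

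Apply Proposition~\ref{prop:root} with $s_1=s_2=0$. Let $\lambda$ be a
common denominator of the coefficients of $F$ and $G$, and put
\begin{equation}\label{eq:Q}
Q(X)=\lambda X^{2l}\bigl(vF(X)-uG(X)\bigr)\in\Z[X].
\end{equation}
Its degree is at most $n_m$. Its height is $\asymp v$, because $F$ and
$G$ are linearly independent. The polynomial
\[
P(X)=X^{d-4-\deg Q}\,(X^4-D)\,Q(X)
\]
has degree $d$ and height $\asymp v$. Among its roots are $\alpha$,
$\rho$ and $i\rho$. Taking $\beta=\rho$ or $\beta=i\rho$ proves the first
two assertions.

For the monic case, let $d\ge17$ and take the largest $m$ with
$n_m\le d-12$. Then $4m=2d-\kappa(d)-16$. The polynomial
$s(w)=(w-w_+)(w-w_-)$ has rational coefficients. Suppose that the highest
exponent in $F$ is at least that in~$G$; otherwise exchange the roles of
$s_1$ and $s_2$. Take $s_2=0$, and let $s_1$ be the rational multiple of
$s$ for which $s_1(w)F$ has leading coefficient~$1$. This term supplies
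the leading coefficient of $Q_v$.

Thus $\tilde Q(X)=X^{2l+4}Q_v(X)$ is a monic polynomial of degree
$n\le n_m+8$ and height $\asymp v$. The denominators of its coefficients
divide a positive integer $\lambda$ that does not depend on~$v$. Hence
\[
P(X)=X^{d-4-n}\,(X^4-\lambda^4D)\,\lambda^n\tilde Q(X/\lambda)
\]
is a monic integer polynomial of degree $d$ and height $\asymp v$. It has
the roots $\lambda\alpha$, $\lambda\rho$ and $i\lambda\rho$.
Proposition~\ref{prop:root} completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:circle}}
For part~1 we may assume that $|\alpha|\le2\rho$, so that
$\bigl||\alpha|-\rho\bigr|\asymp\bigl||\alpha|^4-D\bigr|$. If $\alpha$ is
nonreal, then $|\alpha|^4-D$ is a nonzero root of
\[
\prod_{i<j}\bigl(X-\alpha_i^2\alpha_j^2+D\bigr),
\]
where the $\alpha_i$ are the roots of~$Q$. This product has degree at
most $2n-2$ in each $\alpha_i$, and Proposition~\ref{prop:sym} gives the
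bound. If $\alpha$ is real, we use $\prod_i(X-\alpha_i^4+D)$ instead and
note that $4\le2n-2$.

For part~2, take $m=(n-1)/2$, which is even. Then $n_m=n$ and $4m=2n-2$.
By Proposition~\ref{prop:root}, the polynomial~\eqref{eq:Q} has a root
$\alpha$ with $\bigl||\alpha|-\rho\bigr|\asymp\ho(Q)^{-(2n-2)}$. The
minimal polynomial of $\alpha$ over $\Z$ divides $Q$, so its height is
$\ll\ho(Q)$. If its degree were at most $n-1$, part~1 would give
$\bigl||\alpha|-\rho\bigr|\gg\ho(Q)^{-(2n-4)}$, which is false for
large~$v$. So $Q$ has degree $n$ and is irreducible over~$\Q$.\qed

\section{A family in degree 5}\label{sec:low}
The fixed factor $X^4-D$ makes the construction above too costly in small
degrees. There we follow the perturbation method of \cite[\S3]{BDFPS}:
start from a polynomial with several roots of equal modulus, and make the
first terms of the expansions of these moduli agree. We perturb an
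antipalindromic polynomial by a palindromic one, so that the terms of
even order vanish automatically. The polynomials of
Theorem~\ref{thm:five} also cancel the terms of orders $1$, $3$ and~$5$.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Put $g=B/A$ and $t=1/N$, so that the roots of $P$ solve $t\,g(x)=1$. With
\[
T=\frac{x-1}{x+1},\qquad z=T^{-2},\qquad\xi=13z+14,
\]
we have
\begin{align*}
A(x)&=(x+1)^5\,T\,(169+364T^2+34T^4),\\
B(x)&=(x+1)^5\,(169+1768T^2+898T^4).
\end{align*}
Hence $g=\Gamma/T$, where
\[
\Gamma=\frac{169z^2+1768z+898}{169z^2+364z+34}
=5+\frac{4\xi(27-\xi)}{\xi^2-162}.
\]
The poles of $\Gamma$ are $\xi=\pm\eta$, with $\eta=9\sqrt2$. They are
simple, and both correspond to negative values of $z$. So $g$ has two
pairs of nonreal simple poles $x_\pm,\bar x_\pm$ on the unit circle, the
pair $x_\pm,\bar x_\pm$ lying over $\xi=\pm\eta$. Its fifth pole is
$x=1$. In particular $A$ and $B$ are coprime.

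\emph{The expansion.} By Lagrange inversion, the root $x(t)$ of $A-tB$
that tends to one of these poles $x_*$ satisfies
\[
\log\frac{x(t)}{x_*}=\sum_{n\ge1}\frac{t^n}n\,
\Res_{x_*}\Bigl(g^n\frac{dx}x\Bigr).
\]
The map $x\mapsto1/x$ changes the signs of $g$ and of $dx/x$. So the
residue at $\bar x_*=1/x_*$ is $(-1)^{n+1}$ times the residue at $x_*$.
Adding the two expansions shows that, for real~$t$, $\log|x(t)|$ is the
part of the series with $n$ odd. For $n=2\nu+1$,
\[
g^n\frac{dx}x=\Gamma^{2\nu+1}z^\nu\frac{dz}{1-z}
=13^{-\nu}\,\omega_\nu,\qquad
\omega_\nu=\Gamma^{2\nu+1}(\xi-14)^\nu\frac{d\xi}{27-\xi},
\]
and $\xi$ is a local coordinate at $x_*$. Let $\alpha(t)$ and $\beta(t)$
be the roots tending to $x_+$ and $x_-$. Then
\begin{equation}\label{eq:series}
\log|\alpha(t)|-\log|\beta(t)|=\sum_{\nu\ge0}
\frac{\delta_\nu\,t^{2\nu+1}}{13^\nu(2\nu+1)},\qquad
\delta_\nu=(\Res_{\eta}-\Res_{-\eta})\,\omega_\nu .
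\end{equation}

\emph{The first three coefficients.} By the binomial theorem, up to a
form that is holomorphic at $\pm\eta$, the form $\omega_\nu$ is the sum
over $1\le j\le2\nu+1$ of
\[
\omega_{\nu,j}=\binom{2\nu+1}{j}5^{2\nu+1-j}\,4^j\,
\frac{\xi^j(27-\xi)^{j-1}(\xi-14)^\nu}{(\xi^2-\eta^2)^j}\,d\xi .
\]
Using $\xi^2$ as a local coordinate, we find
\[
(\Res_\eta-\Res_{-\eta})\frac{\xi^i\,d\xi}{(\xi^2-\eta^2)^j}=
\begin{cases}
\dbinom{(i-1)/2}{j-1}\eta^{i+1-2j}&\text{if $i$ is even,}\\[2ex]
0&\text{if $i$ is odd.}
\end{cases}
\]
The resulting contributions to $\delta_\nu/\eta$ are listed in
Table~\ref{tab:res}. Each row sums to zero, so~\eqref{eq:series} is
$O(t^7)$.

\begin{table}[ht]
\centerline{\begin{tabular}{crrrrr}
\hline\\[-2ex]
$\nu$&$j=1$&$j=2$&$j=3$&$j=4$&$j=5$\\
\hline\\[-2ex]
0&$0$&&&&\\
1&$300$&$-640$&$340$&&\\
2&$-350000$&$5930000/3$&$-3608000$&$2662200$&$-2042600/3$\\
\hline
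\end{tabular}}
\caption{The values of
$\eta^{-1}(\Res_\eta-\Res_{-\eta})\,\omega_{\nu,j}$}\label{tab:res}
\end{table}

\emph{Nonvanishing.} Suppose that~\eqref{eq:series} vanishes identically.
Then four distinct roots of $A-tB$, viewed as algebraic functions of~$t$,
satisfy a relation $x_1x_2=x_3x_4$. As $A$ and $B$ are coprime, $A-tB$ is
irreducible over $\C(t)$, so monodromy permutes its roots transitively.
At $t=-1/5$ it is proportional to
\[
5A+B=5670X^5-216X^4-300X^3+200X^2+54X .
\]
Thus, as $t\to-1/5$, exactly one root tends to $0$ and the others tend to
finite nonzero limits. We can continue the relation analytically so that
$x_1$ becomes that root, which is a contradiction.

Hence~\eqref{eq:series} is a nonzero convergent series that is $O(t^7)$,
and it does not vanish at $t=1/N$ for large~$N$. Since
$|\alpha|,|\beta|\to1$ and $\ho(P)\asymp N$, the theorem follows.
\end{proof}

\section{Conclusion}\label{sec:concl}
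Together with \cite[Thm.~1]{BDFPS}, our results give
\[
2d-14\le e(d)\le\tfrac12(d-1)(d-2)(d-3)\qquad(d\ge9).
\]
By Theorem~\ref{thm:circle}, comparing a root with the circle
$|z|=D^{1/4}$ cannot give an exponent above $2d-10$ when the reference
root comes from a factor $X^4-D$. So nothing beyond the bounded term
$\kappa(d)-10$ is left to gain in that setting.

We expect that $e(d)=2d+O(1)$. The reason is only a count of parameters:
pencils of polynomials of degree $d$ form a variety of dimension $2d-2$,
and each further order of contact with the locus $|\alpha|=|\beta|$
imposes one condition. We have not been able to prove this, or any upper
bound linear in~$d$. Vojta's conjectures~\cite{Vojta}, for which proofs
have been announced very recently (see~\cite{OpenAI}), are a natural tool
here, although nothing in this paper depends on them. However, they leave
out an exceptional subvariety, and it is on special subvarieties, such as
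our pencils, that the large exponents occur. A linear bound would in
particular have to limit the order of contact of all rational pencils.

The polynomials $P$ of Theorem~\ref{thm:main} are reducible. It remains
open whether the exponent $2d-O(1)$ can be reached when $\alpha$ and
$\beta$ are conjugate over~$\Q$, or when they have the two largest
moduli.

\end{document}
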